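\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{iden}[thm]{Identity}

\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}
\def\QQ{\mathbb{Q}}
\def\eps{\varepsilon}

\title{A Short Proof of Xin's\\ Constant Term Reduction Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In his work on Zeilberger's constant terms, Xin proved an identity that reduces a constant term in $2k$ or $2k+1$ variables to one in $k$ variables. We prove it by a degree count. The count allows us to cancel all the cross factors of the denominator except for $k$ disjoint ones, after which the remaining geometric series perform the reduction. The argument treats both parities together and needs nothing beyond Vandermonde's determinant. As an application we give a self-contained evaluation of one of Zeilberger's constant terms.
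\end{abstract}

\section{Introduction}

Mills, Robbins and Rumsey \cite{MRR} conjectured a product formula for the number of totally symmetric self-complementary plane partitions, and Andrews \cite{Andrews} proved it. Zeilberger \cite{Zeil} recast the formula as a constant term identity and offered prizes for direct proofs of that identity and of the following companion.

\begin{iden}\label{iden-Z}
For integers $n\ge1$ and $m\ge0$,
$$\frac1{n!}\CT_x\frac{\prod_{1\le i\ne j\le n}(1-x_i/x_j)\prod_{i=1}^n(1+x_i^{-1})^m}{\prod_{i=1}^n(1-x_i)\prod_{1\le i<j\le n}(1-x_ix_j)}
=\prod_{j=0}^{n-1}\prod_{i=1}^m\frac{2i+j}{i+j}.$$
\end{iden}

Xin \cite{Xin} settled Identity \ref{iden-Z}. His main result, Theorem \ref{t-main} below, halves the number of variables in every constant term of this shape, with $\prod_i(1+x_i^{-1})^m$ replaced by an arbitrary symmetric polynomial $P$ in the $x_i^{-1}$. His proof eliminates one variable at a time by partial fractions. It introduces a class of rational functions preserved by this process, indexes the resulting terms by matchings, and simplifies the terms that survive.

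The theorem can also be assembled from results on Schur functions. By linearity one may take $P=s_\lambda$. The left side is then $n!$, by the Schur--Littlewood summation of $\sum_\lambda s_\lambda$ \cite[I.5, Ex.~4]{Mac}. The right side is $n!$ times the average of $\det(1+U)s_\lambda(U)$ over the orthogonal group, and this average is known to be $1$, by representation theory or by Pfaffians. See Baik and Rains \cite[Sections 5 and 6]{BR}, Venkateswaran \cite{Ven}, and Rains and Warnaar \cite[Section 5.1]{RW}. The case $P=\prod_ip(x_i)$ is a form of the bounded Littlewood identities. Stembridge \cite[Theorem 7.1]{Stem} derives these from a Pfaffian for sums of minors and Gordon's reduction of that Pfaffian to a determinant \cite{Gordon}; their history is told in \cite{HKKO}.

The proof given here transforms one side directly into the other, for all $P$ at once. It uses no partial fractions, induction, Schur functions or Pfaffians. Its one observation is that the Vandermonde product $\prod_{i<j}(x_i-x_j)$ in the numerator may be exchanged for any polynomial of degree less than $n$ in each variable, at the cost of a factor independent of $P$. We choose a polynomial that cancels most of the denominator, and find the factor by setting $P=1$.

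Degree counts of this kind are classical. The closest relative of ours is the variant
$$\Pf\left(\frac{x_i-x_j}{1-x_ix_j}\right)_{1\le i,j\le 2k}=\prod_{1\le i<j\le 2k}\frac{x_i-x_j}{1-x_ix_j}$$
of Schur's Pfaffian (see \cite{Stem}). For even $n$, antisymmetrizing our function \eqref{e-W} gives this Pfaffian times a simple factor. The saving comes from making the degree count inside the constant term, where a single term of the Pfaffian is enough and the antisymmetrization never has to be carried out.

Section 2 states and proves the reduction identity. Section 3 applies it to Identity \ref{iden-Z}.

\section{The reduction identity}

We work with formal power series over $\QQ$ divided by monomials. Factors such as $(1-x_i)^{-1}$ and $(1-x_ix_j)^{-1}$ are expanded as geometric series. For $x=(x_1,\dots,x_n)$ write $x^{-1}=(x_1^{-1},\dots,x_n^{-1})$ and
$$\Delta(x)=\prod_{1\le i<j\le n}(x_i-x_j),\qquad
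D(x)=\prod_{i=1}^n(1-x_i)\prod_{1\le i<j\le n}(1-x_ix_j).$$
To a polynomial $P$ we attach
$$Q(x)=\frac{\prod_{i\ne j}(1-x_i/x_j)\,P(x^{-1})}{D(x)}=\frac{\Delta(x)\Delta(x^{-1})P(x^{-1})}{D(x)}.$$

Permuting the variables does not change a constant term (the Stanton--Stembridge trick). So if $F$ is antisymmetric, all $n!$ terms of a determinant contribute equally in
\begin{equation}\label{e-SS}
\CT_x F(x)\det\bigl(f_j(x_i)\bigr)_{1\le i,j\le n}=n!\,\CT_x F(x)\prod_{i=1}^nf_i(x_i).
\end{equation}
Also, when the $i$th row of a determinant involves only the $i$th variable, its constant term may be taken entry by entry.

Throughout, $n=2k+\eps$ with $\eps\in\{0,1\}$, and $u=(u_1,\dots,u_k)$. Put
$$B_k=\det\bigl(u_i^{-j}-u_i^j\bigr)_{1\le i,j\le k},\qquad
\bar B_k=\det\bigl(u_i^{j-1}+u_i^{-j}\bigr)_{1\le i,j\le k},$$
and let $z_i=2+u_i+u_i^{-1}$. After the factor $u_i^{-1}-u_i$, respectively $1+u_i^{-1}$, is removed from row $i$, the $(i,j)$ entry is a monic polynomial in $z_i$ of degree $j-1$. Vandermonde's determinant therefore gives the familiar products $B_k=\pm\Delta(z)\prod_i(u_i^{-1}-u_i)$ and $\bar B_k=\pm\Delta(z)\prod_i(1+u_i^{-1})$. Squaring,
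\begin{equation}\label{e-K}
K:=\Delta(z)^2\prod_{i=1}^kz_i(4-z_i)^\eps=
\begin{cases}
\bar B_k^2\,u_1\cdots u_k&\text{if }n=2k,\\
(-1)^kB_k^2&\text{if }n=2k+1.
\end{cases}
\end{equation}
Finally, let $\xi$ be the $n$-tuple $(u_1^{-1},u_1,\dots,u_k^{-1},u_k)$, with a last entry $1$ appended if $n$ is odd.

\begin{thm}[Xin {\cite[Theorem 3]{Xin}}]\label{t-main}
Let $P$ be a symmetric polynomial in $n$ variables. For $n=2k$,
\begin{align}
\CT_xQ&=\frac{(2k)!}{2^k}\CT_uP(\xi)\,\bar B_k\prod_{i=1}^k(u_i^i+u_i^{1-i})\label{e-even1}\\
&=(2k-1)!!\,\CT_uP(\xi)\,\bar B_k^2\prod_{i=1}^ku_i.\label{e-even2}
\end{align}
For $n=2k+1$,
\begin{align}
\CT_xQ&=\frac{(2k+1)!}{(-2)^k}\CT_uP(\xi)\,B_k\prod_{i=1}^k(u_i^{-i}-u_i^i)\label{e-odd1}\\
&=(-1)^k(2k+1)!!\,\CT_uP(\xi)\,B_k^2.\label{e-odd2}
\end{align}
\end{thm}

Before the proof we record the single determinants that result when $P$ is a product.

\begin{cor}[Xin {\cite{Xin}}]
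Let $P=\prod_{i=1}^np(x_i)$ for a polynomial $p$, and put $a_r=\CT_tt^rp(t)p(t^{-1})$. Then
$$\frac1{n!}\CT_xQ=\begin{cases}
\det(a_{i-j}+a_{i+j-1})_{1\le i,j\le k}&\text{if }n=2k,\\
p(1)\det(a_{i-j}-a_{i+j})_{1\le i,j\le k}&\text{if }n=2k+1.
\end{cases}$$
\end{cor}

\begin{proof}
In \eqref{e-even1} and \eqref{e-odd1}, move the factors involving $u_i$ into row $i$ of the determinant, and take constant terms entry by entry. Since $a_r=a_{-r}$, the entries are $2(a_{i-j}+a_{i+j-1})$ and $-2(a_{i-j}-a_{i+j})$.
\end{proof}

The theorem rests on the following degree count.

\begin{lem}\label{l-degree}
Let $R(x_1,\dots,x_n)$ be a polynomial of degree less than $n$ in each variable. There is a number $c$ such that $\CT_xRF=c\,\CT_x\Delta F$ for every antisymmetric series $F$.
\end{lem}

\begin{proof}
By linearity we may take $R=x_1^{e_1}\cdots x_n^{e_n}$ with $0\le e_i<n$. By \eqref{e-SS}, $n!\,\CT_xRF=\CT_xF\det(x_i^{e_j})$. This determinant is $0$ if two exponents agree. Otherwise the exponents are $0,1,\dots,n-1$ in some order, and it is $\pm\Delta(x)$.
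\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Rename $x_1,\dots,x_n$ as $u_1,v_1,\dots,u_k,v_k$, followed by $w$ if $n$ is odd, and set
\begin{equation}\label{e-W}
W=\frac1{(1-w)^\eps}\prod_{i=1}^k\frac{1+u_i}{(1-u_i)(1-u_iv_i)}.
\end{equation}
The denominator of $W$ divides $D$, so $DW$ is a polynomial. In each variable $D$ has degree $n$ and $W$ has degree $-1$, so $DW$ has degree $n-1$. Lemma \ref{l-degree}, with $R=DW$ and $F=\Delta(x^{-1})P(x^{-1})/D$, gives
$$c\,\CT_xQ=\CT_xW\,\Delta(x^{-1})P(x^{-1}),$$
where $c$ does not depend on $P$.

For any polynomial $g$ we have
$$\CT_v\frac{g(v^{-1})}{1-uv}=g(u),\qquad\CT_w\frac{g(w^{-1})}{1-w}=g(1).$$
Taking the constant term in the $v_i$ and $w$ thus replaces $x^{-1}$ by $\xi$:
\begin{equation}\label{e-key}
c\,\CT_xQ=\CT_uP(\xi)\,\Delta(\xi)\prod_{i=1}^k\frac{1+u_i}{1-u_i}=\CT_uP(\xi)K.
\end{equation}
To see the last equality, group the factors of $\Delta(\xi)$ using
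\begin{gather*}
(u_i^{-1}-u_j^{-1})(u_i^{-1}-u_j)(u_i-u_j^{-1})(u_i-u_j)=(z_i-z_j)^2,\\
(u_i^{-1}-u_i)\frac{1+u_i}{1-u_i}=z_i,\qquad(u_i^{-1}-1)(u_i-1)=4-z_i.
\end{gather*}

Next, $P(\xi)$ is symmetric in $u$, while $B_k$ and $\bar B_k$ are antisymmetric. Applying \eqref{e-SS} to one of the two determinants in \eqref{e-K} gives
\begin{equation}\label{e-one}
\CT_uP(\xi)K=\begin{cases}
k!\,\CT_uP(\xi)\,\bar B_k\prod_i(u_i^i+u_i^{1-i})&\text{if }n=2k,\\
(-1)^kk!\,\CT_uP(\xi)\,B_k\prod_i(u_i^{-i}-u_i^i)&\text{if }n=2k+1.
\end{cases}
\end{equation}

To find $c$, take $P=1$. Since $\Delta(x)\Delta(x^{-1})$ is homogeneous of degree $0$, only the term $1$ of $1/D$ contributes, and $\CT_xQ=\CT_x\Delta(x)\Delta(x^{-1})=n!$. In \eqref{e-one}, taking constant terms entry by entry yields the determinants $\det(2\delta_{ij})$ and $\det(-2\delta_{ij})$, so $\CT_uK=2^kk!$ for both parities. Hence $c=2^kk!/n!$, and for every symmetric $P$,
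\begin{equation}\label{e-final}
\CT_xQ=\frac{n!}{2^kk!}\CT_uP(\xi)K.
\end{equation}
By \eqref{e-K} this is \eqref{e-even2} and \eqref{e-odd2}. By \eqref{e-one} it is \eqref{e-even1} and \eqref{e-odd1}.
\end{proof}

\section{Application: Zeilberger's identity}

Xin deduces Identity \ref{iden-Z} from Theorem \ref{t-main} and Macdonald's constant term for the root system $BC$. For completeness we finish instead with Vandermonde's determinant, by a standard method (see \cite[Section 2]{Krat}). The two Hankel determinants that arise are well known; for the Catalan case see \cite{DV}.

\begin{proof}[Proof of Identity \ref{iden-Z}]
Fix $n$ and call the left side $I(m)$. We saw above that $I(0)=1$, and for $n=1$ clearly $I(m)=2^m$. Let $k\ge1$. For $P=\prod_i(1+x_i)^m$ we have $P(\xi)=2^{\eps m}\prod_iz_i^m$. Writing $\Delta(z)^2=\det(z_i^{j-1})^2$ in \eqref{e-final} and using \eqref{e-SS}, we get
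$$I(m)=2^{\eps m-k}\det(\mu_{m+i+j-1})_{1\le i,j\le k},\qquad\mu_r=\CT_{u_1}z_1^r(4-z_1)^\eps.$$
Here $\mu_r=\binom{2r}r$ if $\eps=0$, and $\mu_r=\frac2{r+1}\binom{2r}r$ if $\eps=1$. In both cases $\mu_{r+1}/\mu_r=(4r+2)/(r+\eps+1)$. Consequently $\mu_{r+j-1}=\nu_r\,q_j(r)$ for $1\le j\le k$, where
$$\nu_r=\frac{\mu_r}{\prod_{t=1}^{k-1}(r+\eps+t)},\qquad
q_j(r)=\prod_{t=1}^{j-1}(4r+4t-2)\prod_{t=j}^{k-1}(r+\eps+t).$$
Each $q_j$ is a polynomial of degree less than $k$. So $\det(q_j(m+i))$ is a fixed multiple of $\Delta(m+1,\dots,m+k)$, and does not depend on $m$. Thus $I(m)$ is a constant times $2^{\eps m}\nu_{m+1}\cdots\nu_{m+k}$, and the constant is nonzero because $I(0)=1$. Since $\nu_{r+1}/\nu_r=(4r+2)/(r+k+\eps)$, for $m\ge1$ we obtain
$$\frac{I(m)}{I(m-1)}=2^{k+\eps}\prod_{i=0}^{k-1}\frac{2m+2i+1}{m+k+\eps+i}=\prod_{j=0}^{n-1}\frac{2m+j}{m+j},$$
where the last step uses $2^{k+\eps}=\prod_{i=0}^{k+\eps-1}(2m+2i)/(m+i)$. Multiplying these ratios proves the identity.
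\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, Plane partitions V: the TSSCPP conjecture, \emph{J. Combin. Theory Ser. A} 66 (1994), 28--39.

\bibitem{BR} J. Baik and E. M. Rains, Algebraic aspects of increasing subsequences, \emph{Duke Math. J.} 109 (2001), 1--65.

\bibitem{DV} M. Desainte-Catherine and G. Viennot, Enumeration of certain Young tableaux with bounded height, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 58--67.

\bibitem{Gordon} B. Gordon, Notes on plane partitions V, \emph{J. Combin. Theory Ser. B} 11 (1971), 157--168.

\bibitem{HKKO} J. Huh, J. S. Kim, C. Krattenthaler and S. Okada, Bounded Littlewood identities for cylindric Schur functions, arXiv:2301.13117.

\bibitem{Krat} C. Krattenthaler, Advanced determinant calculus, \emph{S\'em. Lothar. Combin.} 42 (1999), Article B42q.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

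\bibitem{MRR} W. H. Mills, D. P. Robbins and H. Rumsey, Self-complementary totally symmetric plane partitions, \emph{J. Combin. Theory Ser. A} 42 (1986), 277--292.

\bibitem{RW} E. M. Rains and S. O. Warnaar, Bounded Littlewood identities, arXiv:1506.02755.

\bibitem{Stem} J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, \emph{Adv. Math.} 83 (1990), 96--131.

\bibitem{Ven} V. Venkateswaran, Vanishing integrals for Hall--Littlewood polynomials, arXiv:1011.4734.

\bibitem{Xin} G. Xin, On Zeilberger's constant term for Andrews' TSSCPP theorem, \emph{Electron. J. Combin.} 18(2) (2011), \#P11; arXiv:1106.4870.

\bibitem{Zeil} D. Zeilberger, A constant term identity featuring the ubiquitous (and mysterious) Andrews--Mills--Robbins--Rumsey numbers $1,2,7,42,429,\dots$, \emph{J. Combin. Theory Ser. A} 66 (1994), 17--27.

\end{thebibliography}

\end{document}
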